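\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Formula for Ricci-Positive Metrics on Twisted Suspensions}
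\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiser proved that every twisted suspension of a closed manifold of positive Ricci curvature and dimension at least $3$ carries a metric of positive Ricci curvature. We give a short proof in which the metric is defined by one global formula, built from the given metric and a subharmonic function with poles. No local normal form, harmonic connection, smoothing of corners or final deformation is needed. The proof also covers surgery on several fibres and lifts isometric torus actions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $P\to M$ be a principal $S^1$-bundle with Euler class $e\in H^2(M;\Z)$. Surgery on one fibre, framed by a local trivialization, turns $P$ into the \emph{twisted suspension} $\Sigma_eM$. For $e=0$ this is the analogue for manifolds of Artin's spinning of knots \cite{Ar25}, and it was studied by Duan \cite{Du22}. The general operation is due to Galaz-Garc\'ia and Reiser \cite{GR23}.

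Sha and Yang \cite{SY91} showed that $\Sigma_0$ preserves the existence of metrics of positive Ricci curvature, and Reiser extended this to all Euler classes. The purpose of this article is to give a simpler proof of his theorem.

\begin{theoremAlph}[{\cite[Theorem A]{Re24}}]\label{T:A}
If a closed manifold $M^n$, $n\geq3$, carries a metric of positive Ricci curvature, then so does $\Sigma_eM$ for every $e\in H^2(M;\Z)$.
\end{theoremAlph}

The proof in \cite{Re24}, the only one known to us, assembles the metric from two pieces. The metric of $M$ is first deformed to be round near a point \cite{Wr02}, and $P$ is given a connection with harmonic curvature. The handle $S^{n-1}\times D^2$ receives warping functions which solve an ordinary differential equation and are then modified and smoothed at both ends. The glued metric has $\Ric\geq0$, and Ehrlich's deformation theorem \cite{Eh76} makes the inequality strict.

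We omit all of these steps. Given any metric $\check g$ on $M$ with $\Ric>0$, we show that
\begin{equation}\label{EQ:formula}
g=\check g+\frac{u}{1-u}\,\xi^2+\frac{h^2}{(1+\tau h^2)^{\beta}}\,A^2,
\qquad u=\eps+\eps^{n-2}G,\qquad h=c\sqrt{1-u},
\end{equation}
defined on the part of $P$ over $\{u<1\}$, extends to a metric with $\Ric>0$ on $\Sigma_eM$. Here $G$ is strictly subharmonic on $M\setminus\{p\}$, $\xi$ is a $1$-form and $A$ is a connection form. Near the point $p$ they equal $r^{2-n}$, $dr$ and $dt$, where $r$ is the distance to $p$ and $t$ is the fibre coordinate. The constant $c$ is determined by smoothness. One chooses $\eps$ small, then $\beta$ small, then $\tau$ large.

The proof rests on two observations. The first concerns the trivial bundle and $\tau=0$. Near $p$ the Ricci tensor of \eqref{EQ:formula} is then that of $\check g$ plus a term which is \emph{linear} in $u$. This holds exactly and for every $\check g$, so no normal form is required. The second is that, for small $\beta$, the factor $(1+\tau h^2)^{-\beta}$ shrinks the fibres as much as we like while keeping a fixed positive lower bound on the Ricci curvature. The curvature of $A$ thus becomes negligible, whether or not it is harmonic. Besides the standard formulas recalled in Section \ref{S:prel}, we use only Laplacian comparison and the solvability of a Dirichlet problem. In particular, the case $e=0$ is proved here and not quoted.

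\begin{remark}
Several ingredients have precedents. For flat $\check g$ and $\tau=0$, the local model is a conical version of the Riemannian Schwarzschild metric. It belongs to the family of doubly warped products used in \cite{SY91} and \cite[Lemma 3.3]{Re24}; see also Anderson \cite{An92} for surgery with the Schwarzschild metric. Linearity of the Ricci tensor in a potential is familiar for Kerr--Schild metrics \cite{GG75}. Varying the fibre length to gain vertical Ricci curvature is an idea of Gilkey--Park--Tuschmann \cite{GPT98}. For $\beta=1$ our shrinking is a Cheeger deformation \cite{Ch73}, and warping functions of the type $x(1+x^2)^{-\beta/2}$ occur in Wei's examples \cite{We88}.
\end{remark}

Since every term of \eqref{EQ:formula} can be chosen invariantly, we also recover the refinement from which Reiser derives his result on the maximal symmetry rank.

\begin{theoremAlph}[{\cite[Theorem 4.1]{Re24}}]\label{T:B}
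Let a torus $T^k$, $k\geq0$, act effectively and isometrically, with at least $\ell\geq1$ fixed points, on a closed manifold $M^n$, $n\geq3$, of positive Ricci curvature. Then for every $e\in H^2(M;\Z)$ there is a metric of positive Ricci curvature on $\Sigma_eM\#_{\ell-1}(S^2\times S^{n-1})$ which is preserved by an effective $T^{k+1}$-action.
\end{theoremAlph}

Section \ref{S:prel} contains the curvature formulas and the definition of $\Sigma_eM$. Theorem \ref{T:A} is proved in Section \ref{S:main} and Theorem \ref{T:B} in Section \ref{S:torus}.

\section{Preliminaries}\label{S:prel}

Throughout, $M$ is connected and $\Delta=\tr\Hess$.

\subsection{Curvature formulas}

Let $P$ be a principal $S^1$-bundle over a Riemannian manifold $(X,\bar g)$. Let $\partial_t$ be the action field and $A$ a connection form, so that $A(\partial_t)=1$, with curvature $F=dA$. We identify horizontal vectors with vectors on $X$ and omit pull-backs from the notation. For a function $h>0$ on $X$ we define a quadratic form on $TX\oplus\R$ by
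\begin{equation}\label{EQ:R}
\cR_h(Y,\mu)=\Ric_{\bar g}(Y,Y)-\frac{\Hess_{\bar g}h(Y,Y)}{h}-\mu^2\,\frac{\Delta_{\bar g}h}{h}.
\end{equation}
O'Neill's formulas take the following form; see \cite[Chapter 9]{Be87} or \cite[Lemma 1.3]{GPT98}.

\begin{lemma}\label{L:bundle}
Let $T=\partial_t/h$ and let $Y$ be horizontal. The metric $\bar g+h^2A^2$ satisfies
\begin{align*}
\Ric(Y+\mu T,Y+\mu T)={}&\cR_h(Y,\mu)-\frac{h^2}{2}\sum_iF(Y,e_i)^2+\frac{\mu^2h^2}{4}\sum_{i,j}F(e_i,e_j)^2\\
&+\mu h\sum_i(\nabla_{e_i}F)(Y,e_i)+3\mu F(Y,\nabla h),
\end{align*}
where $(e_i)$ is orthonormal for $\bar g$. For the warped product $\bar g+h^2dt^2$ the Ricci tensor is therefore $\cR_h$. In this case, moreover, $\sec(Y,T)=-\Hess_{\bar g}h(Y,Y)/h$ for unit vectors $Y$.
\end{lemma}

We also need the traced Riccati, Codazzi and Gauss equations; see \cite[Section 3.2]{Pe16} or \cite[Lemma 2.1]{Re24b}.

\begin{lemma}\label{L:slices}
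Let $\cS=\nabla\partial_s$ be the shape operator of the slices of a metric $ds^2+g_s$. For $Y,Z$ tangent to a slice,
\begin{align*}
\Ric(\partial_s,\partial_s)&=-\partial_s\tr\cS-\tr\cS^2,\\
\Ric(\partial_s,Y)&=(\operatorname{div}_{g_s}\cS-d\tr\cS)(Y),\\
\Ric(Y,Z)&=\Ric_{g_s}(Y,Z)-g_s\big((\partial_s\cS+(\tr\cS)\cS)Y,Z\big).
\end{align*}
\end{lemma}

\subsection{Twisted suspensions}

Let $P\to M^n$ be the principal $S^1$-bundle with Euler class $e$.

\begin{definition}
Choose disjoint embedded discs $D_1,\dots,D_\ell\subset M$ and trivialize $P$ over them. We write $P'$ for the manifold obtained from $P$ by replacing each $D_i\times S^1$ by a copy of $S^{n-1}\times D^2$, attached by the identity of $S^{n-1}\times S^1$. For $\ell=1$ this is the \emph{twisted suspension} $\Sigma_eM$.
\end{definition}

Reflections of $S^{n-1}$ and changes of trivialization extend over $S^{n-1}\times D^2$. So, by the disc theorem \cite{Pa60}, the diffeomorphism type of $P'$ does not depend on the choices. The principal action extends to $P'$ by rotation of $D^2$.

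The next fact is \cite[Lemma 2.7]{Re24}. It is not needed for Theorem \ref{T:A}, and we give a direct argument.

\begin{lemma}\label{L:sum}
$P'$ is diffeomorphic to $\Sigma_eM\#_{\ell-1}(S^2\times S^{n-1})$.
\end{lemma}

\begin{proof}
Place $D_2,\dots,D_\ell$ in a collar of $\partial D_1$, and absorb the part of $P$ over this collar into the first copy of $S^{n-1}\times D^2$. The remaining surgeries then take place in disjoint balls $B_i\times D^2\subset S^{n-1}\times D^2$, along circles $\{v_i\}\times\{|z|=\frac12\}$ with the product framing. Each of them therefore amounts to a connected sum with a manifold $N$ that is independent of $M$ and $e$. For $M=S^n$, $e=0$ and $\ell=2$ we have $\Sigma_0S^n=S^{n+1}$ and $P'=S^{n-1}\times S^2$, which identifies $N$.
\end{proof}

\section{Positive Ricci Curvature on Twisted Suspensions}\label{S:main}

We treat any number of surgeries at once. Theorem \ref{T:A} is the case $\ell=1$ of the following statement.

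\begin{theorem}\label{T:multi}
Let $(M^n,\check g)$ be closed with $\Ric_{\check g}>0$ and $n\geq3$. For every principal $S^1$-bundle $P\to M$ and every $\ell\geq1$, the manifold $P'$ carries an $S^1$-invariant metric of positive Ricci curvature.
\end{theorem}

By Lemma \ref{L:sum} this has the following consequence.

\begin{corollary}
Under the same assumptions, $\Sigma_eM\#_{\ell-1}(S^2\times S^{n-1})$ carries a metric of positive Ricci curvature for all $e\in H^2(M;\Z)$ and $\ell\geq1$.
\end{corollary}

We construct the function $G$, then the metric for the trivial bundle, and then pass to an arbitrary bundle. Operators without a subscript refer to $\check g$, and a prime on a function or tensor denotes $\partial_r$.

\subsection{The potential}\label{SS:potential}

Fix distinct points $p_1,\dots,p_\ell\in M$ and let $r$ be the distance to $\{p_1,\dots,p_\ell\}$. Choose $\rho\in(0,1)$ such that $2\rho$ is less than the injectivity radius and the closed balls of radius $2\rho$ about the $p_i$ are disjoint. On these balls write $\check g=dr^2+g_r$. Let $S$ be the shape operator of the distance spheres and $H=\tr S=\Delta r$. As $\Ric_{\check g}>0$, Laplacian comparison gives
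\begin{equation}\label{EQ:comparison}
H<\frac{n-1}{r}\qquad\text{for }0<r\leq2\rho.
\end{equation}
Fix a smooth non-increasing function $\chi=\chi(r)$ that equals $1$ on $[0,\rho]$ and $0$ on $[\frac32\rho,\infty)$.

\begin{lemma}\label{L:G}
There is a smooth function $G>0$ on $M\setminus\{p_1,\dots,p_\ell\}$ with $\Delta G>0$ everywhere and $G=r^{2-n}$ for $r\leq\rho/2$.
\end{lemma}

\begin{proof}
Let $G_0$ be the function of $r$ with $G_0=r^{2-n}$ for $r\leq\rho$ and $G_0'=-(n-2)\chi r^{1-n}$. It is positive, and constant for $r\geq\frac32\rho$. For $r\leq2\rho$ we have
\[
\Delta G_0=G_0''+HG_0'=(n-2)r^{1-n}\Big(-\chi'+\chi\cdot\Big(\frac{n-1}{r}-H\Big)\Big).
\]
By \eqref{EQ:comparison}, $\Delta G_0\geq0$ everywhere and $\Delta G_0>0$ for $r\leq\rho$. Solve $\Delta w=1$ on $\{r\geq\rho\}$ with zero boundary values, and extend $w$ to a smooth function on $M$ that vanishes for $r\leq\rho/2$. Then $G=G_0+\eta w$ has the required properties for small $\eta>0$.
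\end{proof}

As $r\to0$ we have $S=r^{-1}\mathrm{id}+O(r)$, and $S'=-S^2+O(1)$ by the Riccati equation. Hence the terms of order $r^{-2}$ cancel in the self-adjoint operator
\[
E=S'+HS-\frac{n-2}{r}S,
\]
and $E$ is bounded. Since the eigenvalues of $S$ tend to $+\infty$, we can fix $R\in(0,\rho/2)$ with
\begin{equation}\label{EQ:choiceR}
(n-2)S>2\|E\|\,\mathrm{id}\qquad\text{for }0<r\leq R.
\end{equation}
We perform the surgeries over the balls of radius $R$, using trivializations defined over the balls of radius $2\rho$. We write $K=\{r\geq R\}$.

\subsection{The metric for the trivial bundle}\label{SS:trivial}

For $\eps>0$ put $u=\eps+\eps^{n-2}G$. We take $\eps$ so small that $u<1$ on $K$. For $r\leq R$ we have
\begin{equation}\label{EQ:u}
u=\eps+\Big(\frac\eps r\Big)^{n-2},\qquad u'=-\frac{n-2}{r}(u-\eps)<0.
\end{equation}
Hence $X=\{u<1\}$ equals $\{r>r_0\}$ for some $r_0\in(\eps,R)$. On $X$ we set
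\[
\bar g=\check g+\frac{u}{1-u}\,\xi^2,\qquad y=\sqrt{1-u},\qquad h=cy,
\]
where $\xi=\chi(r)\,dr$ and $c=2/|u'(r_0)|$.

Over each annulus $\{r_0<r\leq R\}$, the map $(r,v,e^{it})\mapsto(v,z)$ with $v\in S^{n-1}$ and $z=y(r)e^{it}$ identifies $P$ with $S^{n-1}\times(D^2\setminus\{0\})$, where $D^2$ has radius $y(R)$. In this way $P|_X$ becomes the complement in $P'$ of the $\ell$ spheres $\{z=0\}$. We write $P_0'$ for $P'$ when $P=M\times S^1$.

\begin{proposition}\label{P:trivial}
For small $\eps$, the metric $g_0=\bar g+h^2dt^2$ on $X\times S^1$ extends to a smooth metric of positive Ricci curvature on $P_0'$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} For $r_0<r\leq R$ we have
\begin{equation}\label{EQ:g0}
g_0=\frac{dr^2}{y^2}+g_r+c^2y^2dt^2.
\end{equation}
Since $u'(r_0)\neq0$, the radius $r$ is a smooth function of $y^2=|z|^2$ up to $y=0$. Using $2y\,dy=-u'dr$ and $|dz|^2=dy^2+y^2dt^2$, we obtain
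\[
g_0=g_r+c^2|dz|^2+\frac{4(u')^{-2}-c^2}{y^2}\,(y\,dy)^2.
\]
By the choice of $c$, the numerator vanishes at $y=0$, so the fraction is a smooth function of $|z|^2$. As $y\,dy=\frac12d|z|^2$, the metric is smooth and positive definite across $z=0$.

\emph{Curvature for $r\leq R$.} The metric \eqref{EQ:g0} has the form $ds^2+g_s$ with $\partial_s=y\,\partial_r$. Its slices are Riemannian products of a distance sphere and a circle. With respect to this splitting their shape operator is $\cS=yS\oplus y'$, so $\tr\cS=yH+y'$. From $y^2=1-u$ we get $2yy'=-u'$ and $2(yy''+y'^2)=-u''$. Since $\Delta u=u''+Hu'$, it follows that
\begin{align*}
\partial_s\tr\cS+\tr\cS^2&=y^2(H'+\tr S^2)-\tfrac12\Delta u,\\
\operatorname{div}\cS-d\tr\cS&=y\,(\operatorname{div}S-dH),\\
\partial_s\cS+(\tr\cS)\cS&=\big((1-u)(S'+HS)-u'S\big)\oplus\big(-\tfrac12\Delta u\big),
\end{align*}
where the second line is computed within a slice. Now apply Lemma \ref{L:slices} to both $g_0$ and $\check g=dr^2+g_r$. For $W=\lambda\partial_s+Y+\mu T$, with $Y$ tangent to the distance sphere, the result is the identity
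\begin{equation}\label{EQ:linear}
\Ric_{g_0}(W,W)=\Ric_{\check g}(\check W,\check W)+\tfrac12(\lambda^2+\mu^2)\Delta u+\check g(QY,Y),
\end{equation}
where $\check W=\lambda y\,\partial_r+Y$ is the projection of $W$ to $M$ and $Q=u(S'+HS)+u'S$.

The first term of \eqref{EQ:linear} is non-negative, and $\Delta u=\eps^{n-2}\Delta G>0$. Since $\eps<r<1$ and $n\geq3$, we have $0<u\leq2\eps/r$. So \eqref{EQ:u} and \eqref{EQ:choiceR} give
\[
Q=\frac{(n-2)\eps}{r}\,S+uE\;\geq\;\frac\eps r\big((n-2)S-2\|E\|\,\mathrm{id}\big)>0.
\]
Both $\Delta u$ and $Q$ are continuous and positive on the compact set $\{r_0\leq r\leq R\}$. Hence $\Ric_{g_0}$ has a positive lower bound for $r_0<r\leq R$, which persists at $z=0$ by continuity.

\emph{Curvature over $K$.} By Lemma \ref{L:bundle} the Ricci tensor is the form $\cR_h$ of \eqref{EQ:R}. As $\eps\to0$, we have $y\to1$ and $\bar g\to\check g$ smoothly on the fixed compact set $K$. Therefore
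\[
\Ric_{\bar g}-\frac{\Hess_{\bar g}h}{h}=\Ric_{\bar g}-\frac{\Hess_{\bar g}y}{y}\longrightarrow\Ric_{\check g}>0
\qquad\text{and}\qquad\Delta_{\bar g}G\longrightarrow\Delta G>0
\]
uniformly on $K$. For small $\eps$ the second limit gives
\[
-\frac{\Delta_{\bar g}h}{h}=\frac{\eps^{n-2}\Delta_{\bar g}G}{2y^2}+\frac{|du|_{\bar g}^2}{4y^4}>0.
\]
As $\cR_h$ has no mixed terms, it is positive definite over $K$.
\end{proof}

\subsection{Shrinking and twisting}\label{SS:twist}

Fix $\eps$ as in Proposition \ref{P:trivial}. The closed manifold $(P_0',g_0)$ satisfies $\Ric\geq\kappa$ and $|{\sec}|\leq C$ for some $\kappa,C>0$. By Lemma \ref{L:bundle}, on all of $X$ we thus have
\begin{equation}\label{EQ:bounds}
\cR_h\geq\kappa\qquad\text{and}\qquad-C\bar g\leq\frac{\Hess_{\bar g}h}{h}\leq C\bar g.
\end{equation}
Here and below, bounds on $\cR$ are relative to $|Y|_{\bar g}^2+\mu^2$. Fix $\beta\in(0,1)$ with $n\beta C\leq\kappa/2$, and for $\tau>0$ put
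\[
h_\tau=h\,(1+\tau h^2)^{-\beta/2}.
\]

\begin{lemma}\label{L:shrink}
For every $\tau>0$ we have $\cR_{h_\tau}\geq\kappa/2$ on $X$. Moreover, $h_\tau$ and $dh_\tau$ tend to $0$ uniformly on $K$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Write $h_\tau=\psi(h)$ with $\psi(x)=x(1+\tau x^2)^{-\beta/2}$. Then
\[
\frac{d\psi}{dx}=\theta(x)\,(1+\tau x^2)^{-\beta/2},\qquad\text{where}\quad\theta(x)=1-\beta\,\frac{\tau x^2}{1+\tau x^2}\in[1-\beta,1].
\]
Both factors are positive and decreasing for $x>0$, so $\psi$ is concave there. The chain rule and \eqref{EQ:bounds} now give
\[
\frac{\Hess_{\bar g}h_\tau}{h_\tau}\leq\theta(h)\,\frac{\Hess_{\bar g}h}{h}\leq\frac{\Hess_{\bar g}h}{h}+\beta C\bar g.
\]
Inserting this inequality and its trace into \eqref{EQ:R} yields $\cR_{h_\tau}\geq\cR_h-n\beta C\geq\kappa/2$. The second claim holds because $h$ has a positive minimum on $K$, so that $(1+\tau h^2)^{-\beta/2}\to0$ uniformly there.
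\end{proof}

\begin{proof}[Proof of Theorem \ref{T:multi}]
Take any connection form $A_0$ on $P$ and put $A=\chi\,dt+(1-\chi)A_0$. This connection form equals $dt$ for $r\leq R$, so its curvature $F$ is supported in $K$. On $P|_X$ consider the $S^1$-invariant metric
\[
g=\bar g+h_\tau^2A^2,
\]
which is the metric \eqref{EQ:formula}. For $r\leq R$ we have
\[
g=g_0+c^2\,\frac{(1+\tau c^2y^2)^{-\beta}-1}{y^2}\,(y^2dt)^2.
\]
The fraction is a smooth function of $|z|^2$, and $y^2dt=\operatorname{Im}(\bar z\,dz)$ is smooth and vanishes at $z=0$. Hence $g$ extends to a smooth metric on $P'$.

By Lemma \ref{L:bundle}, the Ricci tensor of $g$ differs from $\cR_{h_\tau}$ by terms that are supported over $K$. Each of these is a tensor independent of $\tau$ multiplied by $h_\tau$, $h_\tau^2$ or $dh_\tau$. Lemma \ref{L:shrink} therefore gives $\Ric_g\geq\kappa/4$ on $P|_X$ for large $\tau$. As $P|_X$ is dense in $P'$, the same bound holds on $P'$.
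\end{proof}

\section{Isometric Torus Actions}\label{S:torus}

\begin{proof}[Proof of Theorem \ref{T:B}]
By the Bonnet--Myers theorem, $H^1(M;\Z)=0$. Under this condition a torus action on $M$ lifts to any principal $S^1$-bundle $P\to M$ so as to commute with the principal action \cite{Su63,HY76}. This gives an effective action of $T^{k+1}=T^k\times S^1$ on $P$.

Carry out the construction of Section \ref{S:main} with fixed points $p_1,\dots,p_\ell$. Then $r$ and $\xi$ are invariant. Averaging $G$ over $T^k$ preserves the properties in Lemma \ref{L:G}, so we may take $G$, and hence $\bar g$ and $h_\tau$, to be invariant.

Choose $A_0$ invariant, again by averaging, and trivialize $P$ around each $p_i$ by $A_0$-parallel transport along radial geodesics. In these trivializations and normal coordinates, $T^{k+1}$ acts on $D^n\times S^1$ by the product of an orthogonal representation and a character. The action therefore preserves $dt$, and so also $A$. It extends linearly over each $S^{n-1}\times D^2$ to an effective action on $P'$ which preserves $g$. Lemma \ref{L:sum} completes the proof.
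\end{proof}

\end{document}
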